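\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}
\title{The Manin--Mumford problem for higher Weierstrass points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mumford proposed the higher Weierstrass points of a curve of genus at least $2$ as the counterpart of the torsion points of an elliptic curve. We prove the Manin--Mumford statement for these points: a subvariety of a product of such curves contains a dense set of tuples of Weierstrass points only if it is built from points and graphs of isomorphisms. We also show that only finitely many points of a curve are Weierstrass points of two different orders. The proofs combine the recent Zilber--Pink theorem for abelian varieties with a rigidity property of the Gauss maps of a curve and of its theta divisor.

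A short independent argument answers a question of Bary-Soroker and Kadets on the Manin--Mumford property for roots of polynomials with bounded coefficients.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Subvarieties are closed and irreducible, and topological terms refer to the Zariski topology unless we call them Euclidean. The letters $C$, $C'$ and $C_i$ denote smooth projective curves of genus at least $2$. A coset in an abelian variety is a translate of an abelian subvariety, and it is a torsion coset if it contains a torsion point.

Let $M$ be a line bundle on $C$. A point $P\in C$ is a Weierstrass point of $M$ if some non-zero section of $M$ vanishes at $P$ to order at least $h^0(M)$. These points form a finite set $W(M)$. For a line bundle $L$ of positive degree we put
\[ \WW(L)=\bigcup_{n\geq 1}W(L^n). \]
When $L$ is the canonical bundle, $W(L^n)$ is the classical set of Weierstrass points of order $n$.

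On an elliptic curve, the same definition applied to $L=\mathcal O(0)$ gives the points killed by $n$. Mumford \cite{Mum} suggested viewing the higher Weierstrass points as the analogue of torsion points in higher genus, and this analogy has guided their study. Olsen \cite{Ols} showed that they are dense in the Euclidean topology. Neeman \cite{Nee} proved that they equidistribute, and Amini \cite{Ami} did so over non-archimedean fields. Their heights were studied by Silverman \cite{Sil} and Burnol \cite{Bur}.

The basic theorem on algebraic relations among torsion points is the Manin--Mumford conjecture, proved by Raynaud \cite{Ray}: a subvariety with a dense set of torsion points is a torsion coset. The corresponding problem for Weierstrass points is to find the subvarieties of $C^m$ in which the points of $\WW(L)^m$ are dense. We know of no conjectural answer in print, and the problem appears to have been open already for curves in $C\times C$. The closest result is due to Silverman and Voloch \cite{SV}, who proved that only finitely many points lie in $W(L^n)$ for infinitely many $n$.

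In this article we solve the problem for arbitrary products of curves. Along the way we replace ``infinitely many $n$'' in the theorem of Silverman and Voloch by ``two values of $n$''.

\begin{thm}\label{thm:two}
Let $L$ be a line bundle of positive degree on $C$. All but finitely many points of $C$ lie in $W(L^n)$ for at most one $n\geq 1$.
\end{thm}

Exceptions do occur. For example, the ramification points of a hyperelliptic curve are Weierstrass points of every order.

To state the Manin--Mumford theorem, fix curves $C_1,\dots,C_m$ with line bundles $L_1,\dots,L_m$ of positive degree. We also fix an abelian variety $B$, possibly zero, so that Weierstrass points and torsion points are treated together.

\begin{defn}\label{def:special}
An isomorphism $\sigma\colon C_i\to C_j$ is admissible if $\sigma^*L_j^b\cong L_i^a$ for some $a,b\geq1$. A point of $C_1\times\dots\times C_m\times B$ is special if it lies in $\WW(L_1)\times\dots\times\WW(L_m)\times B_{\mathrm{tors}}$. A subvariety is special if, after reordering the factors, it is the product of a torsion coset in $B$, of points of the sets $\WW(L_i)$, and of curves
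\[ \{(P,\sigma_2(P),\dots,\sigma_r(P)) : P\in C_{i_1}\}\subset C_{i_1}\times\dots\times C_{i_r},\]
where $r\geq1$ and the $\sigma_s\colon C_{i_1}\to C_{i_s}$ are admissible.
\end{defn}

If the $L_i$ are the canonical bundles, every isomorphism is admissible. Our main result is the following.

\begin{thm}\label{thm:mm}
A subvariety of $C_1\times\dots\times C_m\times B$ contains a dense set of special points if and only if it is special.
\end{thm}

Thus isogenies have no counterpart in higher genus, and even an \'etale cover of degree at least $2$ sends only finitely many higher Weierstrass points to higher Weierstrass points. The next corollary is the analogue of a result of Bogomolov and Tschinkel \cite{BT} on images of torsion points in the projective line.

\begin{cor}\label{cor:images}
Let $f_i\colon C_i\to\mathbb P^1$ be non-constant for $i=1,2$. The set $f_1(\WW(L_1))\cap f_2(\WW(L_2))$ is infinite if and only if $f_1=f_2\circ\sigma$ for an admissible isomorphism $\sigma\colon C_1\to C_2$.
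\end{cor}

Theorems \ref{thm:two} and \ref{thm:mm} follow from a statement of Mordell--Lang type, in which the powers of one line bundle are replaced by a group of finite rank. For a curve over a number field, this can be the group of all line bundles defined over that field. A Weierstrass pair on $C$ is a pair $(P,M)$ with $P\in W(M)$. Pairs $(P,M)$ on $C$ and $(P',M')$ on $C'$ are isomorphic if there is an isomorphism $\sigma\colon C\to C'$ with $\sigma(P)=P'$ and $\sigma^*M'\cong M$.

\begin{thm}\label{thm:ml}
Let $\Gamma_i\subset\Pic(C_i)$ and $\Delta\subset B(\CC)$ be subgroups of finite rank, and let $V$ be a closed subset of $C_1\times\dots\times C_m\times B$. There are finite sets $F_i\subset C_i$ and an integer $d_0$ with the following property. Let $(P_i,M_i)$, $1\leq i\leq m$, be pairwise non-isomorphic Weierstrass pairs on the curves $C_i$ with $P_i\notin F_i$, $M_i\in\Gamma_i$ and $\deg M_i\geq d_0$. Then:
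\begin{enumerate}
\item If $b\in\Delta$ and $(P_1,\dots,P_m,b)\in V$, then $C_1\times\dots\times C_m\times\{b\}\subset V$.
\item The class of $(P_1,\dots,P_m)$ in $\prod_i\Pic(C_i)$ does not lie in $\prod_i\Gamma_i+G$ for any proper abelian subvariety $G$ of $\prod_i\Pic^0(C_i)$.
\end{enumerate}
\end{thm}

Part (2) gives an independence statement like the one that Buium and Poonen \cite{BP} proved for Heegner points.

\begin{cor}\label{cor:indep}
Let $L$ have positive degree on $C$ and let $m\geq1$. There is a finite set $F\subset C$ such that, whenever $P_1,\dots,P_m\in\WW(L)\setminus F$ lie in distinct $\Aut(C)$-orbits, the classes $P_1,\dots,P_m,L$ are linearly independent over $\ZZ$ in $\Pic(C)$.
\end{cor}

Manin--Mumford theorems for sets other than torsion points have recently been proved on the affine line. Bary-Soroker and Kadets \cite{BK} call a set $S\subset\bar{\mathbb Q}$ special if every subvariety of $\mathbb A^m$ with a dense set of points from $S^m$ is defined by equations $x_i=x_j$ and $x_i=s$ with $s\in S$. They record a theorem of Binyamini, Kiro and Pila that the zeros of the Laguerre polynomials form a special set, and they treat many more families whose Galois groups are known to be large. Theorem \ref{thm:mm} produces special sets without any information on Galois groups.

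\begin{cor}\label{cor:hankel}
Let $f\in\bar{\mathbb Q}[x]$ be squarefree of degree $2g+2\geq6$, and suppose that no M\"obius transformation other than the identity permutes its roots. Put $c_k=\frac1{k!}\frac{d^k}{dx^k}\sqrt f$. The set of all $x$ with $f(x)\neq0$ at which one of the Hankel determinants $\det(c_{g+2+i+j})_{0\leq i,j<s}$, $s\geq1$, vanishes is special.
\end{cor}

In the introduction of \cite{BK} it is asked whether the roots of all monic integer polynomials with coefficients bounded by a given $H$ form a torsion-special set. This means that the equations above suffice once multiplicative relations are also allowed. The answer is yes.

\begin{thm}\label{thm:bounded}
Let $H\geq1$ and let $S_H$ be the set of roots of the monic polynomials in $\ZZ[x]$ with coefficients in $[-H,H]$. A subvariety of $\mathbb A^m$ with a dense set of points from $S_H^m$ is, after reordering the coordinates, the product of a point of $S_H^{m-r}$ and the closure of a torsion coset of $\mathbb G_m^r$, for some $r$.
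\end{thm}

The proof of Theorem \ref{thm:bounded} is in Section \ref{sec:bounded} and is independent of the rest. All our other results rest on the Zilber--Pink conjecture for abelian varieties. It was proved over $\bar{\mathbb Q}$ in the recent preprint \cite{OAI}, and a theorem of Barroero and Dill \cite{BD} carries it over to $\CC$. We use it only in the form of Theorem \ref{thm:zp}, and we obtain no bounds for the exceptional sets.

We now describe the proof of Theorem \ref{thm:ml}. It is classical that the sets $W(M)$ are the fibres of the maps $\varphi_N(P,\theta)=NP+\theta$ on $C\times\Theta$, where $\Theta$ is the theta divisor. A sequence of tuples of Weierstrass pairs therefore determines a subvariety $Z$ of a product of varieties $C_i\times\Theta_i$. The same kind of varying linear relation occurs in Levin's problem on multiples of points on curves \cite{BH,BDK}. The Zilber--Pink theorem forces the image of $Z$ under infinitely many of the maps $\varphi_N$ to be a coset.

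The main work is to classify such $Z$, which we do in Section \ref{sec:cosets}. Comparing the differentials of two of the maps gives a family of linear maps that preserve the tangent space of one of the cosets. These act irreducibly on the Lie algebra of each Jacobian. A linear version of the Goursat--Kolchin--Ribet argument then shows that any relation on $Z$ forces a relation between two factors, which matches their Gauss maps. From this we recover an isomorphism of curves, in the spirit of Andreotti's proof of the Torelli theorem \cite{And}.

\section{Preliminaries}

In this section $C$ has genus $g$ and Jacobian $J=E/\Lambda$, where $E=\Lie J$. For standard facts on curves and Jacobians we refer to \cite{ACGH,BL}.

\subsection{Weierstrass points and the theta divisor}

Fix $o\in C$ and identify each $\Pic^d(C)$ with $J$ by $M\mapsto M-do$. Then $C$ becomes a subvariety of $J$, and the effective classes of degree $g-1$ form the theta divisor $\Theta=C+\dots+C$, with $g-1$ summands. We put
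\[ X=C\times\Theta\subset J\times J,\qquad \varphi_N\colon J\times J\to J,\quad (x,y)\mapsto Nx+y. \]
Note that $\dim X=g$. An isomorphism $\sigma\colon C\to C'$ acts on divisor classes, and so induces an isomorphism $\sigma_*\colon X\to X'$.

\begin{lem}\label{lem:weier}
Let $N\geq g$ and let $M$ be a line bundle of degree $N+g-1$.
\begin{enumerate}
\item A point $P$ lies in $W(M)$ if and only if $M=NP+\theta$ for some $\theta\in\Theta$.
\item The restriction of $\varphi_N$ to $X$ is finite and surjective.
\item The set $W(M)$ has at least $N^2/g$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
As $\deg M\geq2g-1$, we have $h^0(M)=N$. So $P\in W(M)$ if and only if the class $M-NP$, of degree $g-1$, is effective. This is (1).

Let $a_0<\dots<a_{N-1}$ be the vanishing orders at $P$ of the sections of $M$. The Wronskian of a basis of sections is a non-zero section of $M^N\otimes\omega_C^{N(N-1)/2}$, which has degree $gN^2$. It vanishes at $P$ to order $\sum_i(a_i-i)$, so its zero set is $W(M)$. By (1) the fibres of $\varphi_N|_X$ are finite, and (2) follows because $X$ is projective of dimension $g$.

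By Riemann--Roch, $a_i=i$ for $i<N-g$. For the other $g$ indices, $a_i-i\leq a_{N-1}-(N-1)\leq g$. Each zero of the Wronskian therefore has order at most $g^2$, which gives (3).
\end{proof}

\subsection{Gauss maps}

We identify all tangent spaces of $J$ with $E$. The map $P\mapsto T_PC\in\mathbb P(E)$ is the canonical map of $C$. It is finite and its image lies in no hyperplane. The Gauss map $\theta\mapsto T_\theta\Theta\in\mathbb P(E^*)$, defined on the smooth locus of $\Theta$, is dominant \cite[Proposition 4.4.2]{BL} and hence generically finite.

Let $X^\circ\subset X$ be the dense open set of pairs $z=(P,\theta)$ such that $\Theta$ is smooth at $\theta$ and $E=T_PC\oplus T_\theta\Theta$. For $z\in X^\circ$, let $p(z)\in\End(E)$ be the projection onto $T_PC$ along $T_\theta\Theta$. Thus $p(z)=v\otimes\xi$, where $v$ spans $T_PC$, the linear form $\xi$ has kernel $T_\theta\Theta$, and $\xi(v)=1$.

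\begin{lem}\label{lem:gauss}
Let $Y$ be a dense subset of $X^\circ$ and let $\kappa>0$.
\begin{enumerate}
\item The morphism $p\colon X^\circ\to\End(E)$ is generically finite onto its image.
\item The endomorphisms $1+\kappa p(z)$, $z\in Y$, span $\End(E)$.
\item If $c\in\End(E)$ and $c+\kappa p(z)$ has rank at most $1$ for all $z\in Y$, then $c$ is a scalar.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $p(z)$ determines both $T_PC$ and $T_\theta\Theta$. In (2) and (3) we may assume $Y=X^\circ$, since lying in a given hyperplane and having rank at most $1$ are closed conditions.

For (2), let $c\in\End(E)$ satisfy $\tr(c(1+\kappa p(z)))=0$ for all $z$, and put $c'=\kappa c+(\tr c)1$. As $\tr p(z)=1$, we get $\xi(c'v)=\tr(c'p(z))=0$. For fixed $P$ the forms $\xi$ that occur span $E^*$, so $c'v=0$. The vectors $v$ span $E$, so $c'=0$. Taking traces gives $(\kappa+g)\tr c=0$, and therefore $c=0$.

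For (3), suppose that $c$ is not a scalar. Its eigenvectors lie in finitely many proper subspaces, so there is $P\in C$ whose tangent vector $v$ is not an eigenvector. Choose $(P,\theta),(P,\theta')\in X^\circ$ with different tangent hyperplanes, and let $\xi\neq\xi'$ be the associated forms. Both $c+\kappa v\otimes\xi$ and $c+\kappa v\otimes\xi'$ send $v$ to $w=cv+\kappa v$, which is not a multiple of $v$. Since they have rank at most $1$, both have image $\CC w$. But their difference has image $\CC v$, a contradiction.
\end{proof}

\subsection{Affine maps between Jacobians}

For a subvariety $Y\subset J$, we write $\tilde Y$ for its preimage in $E$.

\begin{lem}\label{lem:affine}
Let $C'$ have genus $g$, with Jacobian $J'=E'/\Lambda'$ and theta divisor $\Theta'$. Let $(Y,Y')$ be either $(C,C')$ or $(\Theta,\Theta')$. Suppose that an affine isomorphism $\psi\colon E\to E'$ maps a non-empty Euclidean open subset of $\tilde Y$ into $\tilde Y'$. Then the linear part of $\psi$ maps $\Lambda$ onto $\Lambda'$, and the induced isomorphism of varieties $J\to J'$ maps $Y$ onto $Y'$.
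\end{lem}

\begin{proof}
The map $\pi_1(C)\to\Lambda$ is surjective, so $\tilde C$ is a connected complex manifold. The analytic set $\tilde\Theta$ is the image of $\tilde C^{g-1}$ under addition, so it is irreducible too. The same holds for $C'$. Thus $\tilde Y$ and $\tilde Y'$ are irreducible analytic sets of the same dimension, and the identity theorem gives $\psi(\tilde Y)=\tilde Y'$.

The stabilizer of $\Theta$ in $J$ is trivial because $\Theta$ defines a principal polarization. It contains the stabilizer of $C$. Hence $\Lambda$ is exactly the group of translations that preserve $\tilde Y$, and likewise for $\Lambda'$ and $\tilde Y'$. Both assertions follow.
\end{proof}

\subsection{Unlikely intersections}

Let $Z$ be a subvariety of an abelian variety $A$. We write $\langle Z\rangle$ for the smallest torsion coset containing $Z$, and $A_Z$ for the smallest abelian subvariety of which a translate contains $Z$.

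\begin{thm}[\cite{OAI,BD}]\label{thm:zp}
Let $Z$ be a subvariety of a complex abelian variety. The points of $Z$ that lie on a torsion coset of dimension less than $\dim\langle Z\rangle-\dim Z$ are not dense in $Z$.
\end{thm}

Indeed, the main theorem of \cite{OAI} says that a subvariety $Z$ of an abelian variety over $\bar{\mathbb Q}$ has only finitely many maximal atypical subvarieties, atypicality being measured in $\langle Z\rangle$. By \cite[Theorem 1.5]{BD}, the same then holds over $\CC$. Each point in Theorem \ref{thm:zp} lies on an atypical subvariety, and $Z$ itself is not atypical in $\langle Z\rangle$.

A sequence of points of $Z$ is generic in $Z$ if every proper closed subset contains only finitely many of its terms. Any sequence in a variety has a subsequence that is generic in some subvariety: take a closed set that is minimal among those containing infinitely many terms.

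The next lemma brings in a group of finite rank by adjoining its generators as constant coordinates, as in \cite[Theorem 5.3]{Pin}.

\begin{lem}\label{lem:zp}
Let $(z_k)$ be generic in $Z\subset A$ and let $\Gamma\subset A(\CC)$ be a subgroup of finite rank. Let $f_k\colon A\to A_k$ be homomorphisms of abelian varieties with $f_k(z_k)\in f_k(\Gamma)$. Then $\dim f_k(A_Z)\leq\dim Z$ for all large $k$.
\end{lem}

\begin{proof}
After adding a point of $Z$ to $\Gamma$ and translating, we may assume $0\in Z$. Choose $\gamma=(\gamma_1,\dots,\gamma_r)\in\Gamma^r$ such that every element of $\Gamma$ has a positive multiple in $\sum_j\ZZ\gamma_j$. Put $S=\langle\{\gamma\}\rangle\subset A^r$ and $Z'=Z\times\{\gamma\}$. The torsion coset $\langle Z'\rangle$ is contained in $A_Z\times S$, is stable under $A_Z\times\{0\}$, and surjects onto $S$. So $\langle Z'\rangle=A_Z\times S$.

For each $k$ there are integers $a\geq1$ and $a_1,\dots,a_r$ such that $(z_k,\gamma)$ lies in the kernel $G_k$ of
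\[ A\times A^r\to A_k,\qquad (x,y)\mapsto f_k\Bigl(ax-\sum_j a_jy_j\Bigr). \]
The components of $G_k\cap(A_Z\times S)$ are torsion cosets, and the fibres of this set over $S$ have dimension at most $\dim A_Z-\dim f_k(A_Z)$. Hence $(z_k,\gamma)$ lies on a torsion coset of dimension at most $\dim\langle Z'\rangle-\dim f_k(A_Z)$. These points form a generic sequence in $Z'$, so Theorem \ref{thm:zp} gives the result.
\end{proof}

\section{Subvarieties that map onto cosets}\label{sec:cosets}

We begin with a single curve.

\begin{lem}\label{lem:one}
Let $Z$ be a subvariety of $X=C\times\Theta$ that surjects onto $C$. If $\varphi_N(Z)$ is a coset for infinitely many $N$, then $Z=X$.
\end{lem}

\begin{proof}
Put $A=J\times J$. No proper coset contains $C$, so the first projection maps $A_Z$ onto $J$. Hence $\Lie A_Z$ contains the graph of some $s\in\End(E)$. For all but finitely many $N$ the map $N+s$ is invertible, and then $\varphi_N(A_Z)=J$. If $\varphi_N(Z)$ is a coset for such an $N$, it is a translate of $\varphi_N(A_Z)=J$. So $\dim Z\geq g=\dim X$.
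\end{proof}

We now return to the curves $C_1,\dots,C_m$ and the abelian variety $B$. The objects of the previous section that belong to $C_i$ carry the index $i$. We write a point of $X_1\times\dots\times X_m\times B$ as $z=(z_1,\dots,z_m,b)$, with $z_i=(P_i,\theta_i)$. For $\mathbf N=(N_1,\dots,N_m)\in\ZZ^m$ we put
\[ \varphi_{\mathbf N}=\varphi_{N_1}\times\dots\times\varphi_{N_m}\times\mathrm{id}_B\colon\ \prod_iJ_i^2\times B\longrightarrow\prod_iJ_i\times B. \]

\begin{prop}\label{prop:class}
Let $Z$ be a subvariety of $X_1\times\dots\times X_m\times B$ that surjects onto each $X_i$, and let $T$ be its image in $B$. Suppose that $\varphi_{\mathbf N}(Z)$ and $\varphi_{\mathbf N'}(Z)$ are cosets, where $g_i\leq N_i<N_i'$ for all $i$. Then one of the following holds:
\begin{enumerate}
\item $Z=X_1\times\dots\times X_m\times T$, or
\item there are $i\neq j$ and an isomorphism $\sigma\colon C_i\to C_j$ such that $N_i=N_j$ and $z_j=\sigma_*(z_i)$ for all $z\in Z$.
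\end{enumerate}
\end{prop}

\begin{proof}
Put $E_0=\Lie B$ and $\mathbf E=E_1\oplus\dots\oplus E_m\oplus E_0$. Let $U,U'\subset\mathbf E$ be the tangent spaces of the cosets $\varphi_{\mathbf N}(Z)$ and $\varphi_{\mathbf N'}(Z)$. By Lemma \ref{lem:weier}(2), both have dimension $\dim Z$, and $U$ surjects onto $E_i$ for $1\leq i\leq m$. The variety $T$ is a projection of $\varphi_{\mathbf N}(Z)$. It is therefore a coset, and the image of $U$ in $E_0$ has dimension $\dim T$.

By Lemma \ref{lem:gauss}(1), each $X_i^\circ$ has a dense open subset on which $p_i$ has finite fibres. Let $Z^\circ$ be the set of smooth points of $Z$ whose coordinates $z_i$ lie in these subsets. It is open and dense in $Z$, and its image in each $X_i$ is dense.

\emph{Step 1: an algebra that preserves $U$.} Let $z\in Z^\circ$. On $T_{z_i}X_i=T_{P_i}C_i\times T_{\theta_i}\Theta_i$, the differential of $\varphi_{N_i}$ is $(v_i,w_i)\mapsto N_iv_i+w_i$. This is an isomorphism onto $E_i$. So $d\varphi_{\mathbf N}$ maps $T_zZ$ injectively into $U$, and hence onto $U$. In the same way $d\varphi_{\mathbf N'}$ maps $T_zZ$ onto $U'$. Define
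\[ \kappa_i=\frac{N_i'}{N_i}-1>0,\qquad R_i(z)=1+\kappa_ip_i(z_i),\qquad R(z)=R_1(z)\oplus\dots\oplus R_m(z)\oplus\mathrm{id}_{E_0}. \]
Since $R_i(z)(N_iv_i+w_i)=N_i'v_i+w_i$, we have $R(z)U=U'$ for every $z\in Z^\circ$.

Fix $z^0\in Z^\circ$, and let $\mathcal R\subset\End(\mathbf E)$ be the $\CC$-algebra generated by the maps $R(z^0)^{-1}R(z)$ with $z\in Z^\circ$. It preserves $U$ and each $E_i$, and it acts on $E_0$ by scalars. For $i\geq1$ it surjects onto $\End(E_i)$ by Lemma \ref{lem:gauss}(2). Thus $E_1,\dots,E_m$ are simple $\mathcal R$-modules of dimension at least $2$, while $E_0$ is a sum of modules of dimension $1$. In particular $\mathbf E$ is semisimple.

\emph{Step 2: isomorphic modules have matching Gauss maps.} Let $i,j\geq1$ and let $\alpha\colon E_i\to E_j$ be an isomorphism of $\mathcal R$-modules. We claim that
\begin{equation}\label{eq:match}
p_j(z_j)=\alpha\,p_i(z_i)\,\alpha^{-1}\qquad\text{for all }z\in Z^\circ.
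\end{equation}
Put $\beta=R_j(z^0)\,\alpha\,R_i(z^0)^{-1}$. Since $\alpha$ commutes with the generators of $\mathcal R$, we have $R_j(z)\alpha=\beta R_i(z)$. This can be rewritten as
\[ (1-\beta^{-1}\alpha)+\kappa_ip_i(z_i)=\kappa_j\,\beta^{-1}p_j(z_j)\,\alpha. \]
The right-hand side has rank $1$. By Lemma \ref{lem:gauss}(3), $\beta=\lambda\alpha$ for a scalar $\lambda$, and so $R_j(z)=\lambda\,\alpha R_i(z)\alpha^{-1}$. Comparing the sets of eigenvalues gives
\[ \{1,\,1+\kappa_j\}=\{\lambda,\,\lambda(1+\kappa_i)\}. \]
So $\lambda$ is real and positive. As $\kappa_i,\kappa_j>0$, it follows that $\lambda=1$ and $\kappa_i=\kappa_j$. This proves \eqref{eq:match}.

\emph{Step 3: a dimension count.} Partition $\{1,\dots,m\}$ into classes $I_1,\dots,I_s$ according to the isomorphism type of the module $E_i$, and choose $i_r\in I_r$. By \eqref{eq:match}, the coordinates $z_{i_1},\dots,z_{i_s}$ of a point of $Z^\circ$ determine $p_j(z_j)$ for every $j$. So the projection $Z^\circ\to X_{i_1}\times\dots\times X_{i_s}\times T$ has finite fibres, and
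\begin{equation}\label{eq:dim}
\dim U=\dim Z\leq\dim T+g_{i_1}+\dots+g_{i_s}.
\end{equation}
On the other hand, the submodule $U$ is the direct sum of its intersections with the isotypic components of $\mathbf E$. That is,
\[ U=U_0\oplus U_1\oplus\dots\oplus U_s,\qquad U_0\subset E_0,\qquad U_r\subset\bigoplus_{i\in I_r}E_i. \]
Here $\dim U_0=\dim T$, and $U_r$ surjects onto $E_i$ for each $i\in I_r$. Hence equality holds in \eqref{eq:dim}, and $U_r$ projects isomorphically onto $E_i$ for each $i\in I_r$.

If $s=m$, equality in \eqref{eq:dim} gives (1). Otherwise choose $i\neq j$ in the same class. There is then an isomorphism of $\mathcal R$-modules $\alpha\colon E_i\to E_j$ with $u_j=\alpha u_i$ for all $u\in U$. In particular $g_i=g_j$, and we call this number $g$.

\emph{Step 4: the isomorphism of curves.} Every tangent vector to $Z$ at a point $z\in Z^\circ$ satisfies
\[ N_jv_j+w_j=\alpha(N_iv_i+w_i). \]
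Applying $p_j(z_j)$ and using \eqref{eq:match}, we obtain
\begin{equation}\label{eq:split}
v_j=\frac{N_i}{N_j}\,\alpha v_i,\qquad w_j=\alpha w_i.
\end{equation}
On a small Euclidean ball in $Z^\circ$, lift $P_i,\theta_i,P_j,\theta_j$ to holomorphic maps with values in $E_i$ and $E_j$. Integrating \eqref{eq:split} gives constants $c_1,c_2\in E_j$ with
\[ \tilde P_j=\frac{N_i}{N_j}\,\alpha\tilde P_i+c_1,\qquad \tilde\theta_j=\alpha\tilde\theta_i+c_2. \]
As $Z$ surjects onto $X_i$, the images of $\tilde P_i$ and $\tilde\theta_i$ contain non-empty Euclidean open subsets of $\tilde C_i$ and $\tilde\Theta_i$. By Lemma \ref{lem:affine}, both $(N_i/N_j)\alpha$ and $\alpha$ map $\Lambda_i$ onto $\Lambda_j$. Therefore $N_i=N_j$.

The same lemma shows that $x\mapsto\alpha x+c_1$ induces an isomorphism $\sigma\colon C_i\to C_j$, and that $y\mapsto\alpha y+c_2$ maps $\Theta_i$ onto $\Theta_j$. The map $\Theta_i\to\Theta_j$ induced by $\sigma$ is $y\mapsto\alpha y+(g-1)c_1$. Since $\Theta_j$ has trivial stabilizer, these two maps agree. So $z_j=\sigma_*(z_i)$ on the ball, and hence on all of $Z$. This is (2).
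\end{proof}

\section{Proof of Theorem \ref{thm:ml}}

Suppose that no $F_i$ and $d_0$ have the stated property. We can then choose inductively, for each $k\geq1$, pairwise non-isomorphic Weierstrass pairs $(P_{i,k},M_{i,k})$ that violate (1) or (2) and satisfy
\[ M_{i,k}\in\Gamma_i,\qquad \deg M_{i,k}\geq 2g_i+k,\qquad P_{i,k}\notin\{P_{i,1},\dots,P_{i,k-1}\}. \]
After passing to a subsequence, the same assertion fails for every $k$. If it is (1), let $b_k\in\Delta$ be a point for which it fails. If it is (2), put $b_k=0$.

Let $N_{i,k}=\deg M_{i,k}-g_i+1$ and $\mathbf N_k=(N_{i,k})_i$. By Lemma \ref{lem:weier}(1), we have $M_{i,k}=N_{i,k}P_{i,k}+\theta_{i,k}$ with $\theta_{i,k}\in\Theta_i$. Passing to a further subsequence, we may assume that the points
\[ z^{(k)}=\bigl((P_{1,k},\theta_{1,k}),\dots,(P_{m,k},\theta_{m,k}),b_k\bigr) \]
are generic in a subvariety $Z$ of $X_1\times\dots\times X_m\times B$. For fixed $i$ the $P_{i,k}$ are distinct, so $Z$ surjects onto $C_i$.

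Put $A=\prod_iJ_i^2\times B$ and $\Gamma=\prod_i\bar\Gamma_i^2\times\Delta$, where $\bar\Gamma_i$ is the image of $\Gamma_i$ in $J_i$. This group has finite rank, and
\[ \varphi_{\mathbf N_k}(z^{(k)})=(M_{1,k},\dots,M_{m,k},b_k)\in\varphi_{\mathbf N_k}(\Gamma). \]
By Lemma \ref{lem:zp}, $\dim\varphi_{\mathbf N_k}(A_Z)\leq\dim Z$ for large $k$. The subvariety $\varphi_{\mathbf N_k}(Z)$ lies in a translate of $\varphi_{\mathbf N_k}(A_Z)$, and it has dimension $\dim Z$ by Lemma \ref{lem:weier}(2). It is therefore a coset for all large $k$.

Projections of cosets are cosets, and $N_{i,k}\to\infty$ for each $i$. So Lemma \ref{lem:one}, applied to the image of $Z$ in $X_i$, shows that $Z$ surjects onto $X_i$. We can now apply Proposition \ref{prop:class} with $\mathbf N=\mathbf N_k$ and $\mathbf N'=\mathbf N_{k'}$, where $k$ is large and $k'$ is large in terms of $k$. In its second case we would get
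\[ \sigma(P_{i,k})=P_{j,k},\qquad \sigma_*M_{i,k}=N_{j,k}P_{j,k}+\theta_{j,k}=M_{j,k}, \]
so that two of our pairs would be isomorphic. Hence $Z=X_1\times\dots\times X_m\times T$, where $T$ contains all the $b_k$.

Suppose that (1) fails for every $k$. The points $z^{(k)}$ are dense in $Z$ and project into the closed set $V$. So $C_1\times\dots\times C_m\times T\subset V$, which contradicts the choice of $b_k$.

Suppose that (2) fails for every $k$. Then $T=\{0\}$ and $A_Z=\prod_iJ_i^2\times\{0\}$. Put $\mathbf J=\prod_iJ_i$, so that $\dim Z=\dim\mathbf J$. There are $\gamma_k\in\prod_i\bar\Gamma_i$ and proper abelian subvarieties $G_k\subset\mathbf J$ with $(P_{i,k})_i\in\gamma_k+G_k$. Consider
\[ f_k\colon A\to\mathbf J\times\mathbf J/G_k,\qquad \bigl((x_i,y_i)_i,b\bigr)\mapsto\bigl((N_{i,k}x_i+y_i)_i,\ (x_i)_i+G_k\bigr). \]
It takes the same value at $z^{(k)}$ as at the point $((\gamma_{k,i},M_{i,k}-N_{i,k}\gamma_{k,i})_i,0)$ of $\Gamma$. It also maps $A_Z$ onto $\mathbf J\times\mathbf J/G_k$, whose dimension exceeds $\dim Z$. This contradicts Lemma \ref{lem:zp}. \qed

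\section{Proofs of Theorems \ref{thm:two} and \ref{thm:mm} and of the corollaries}

In this section each $M_i$ is a positive power of a fixed line bundle of positive degree. Only finitely many such powers have degree less than $d_0$. We add their Weierstrass points to $F_i$, and may then ignore the condition on degrees in Theorem \ref{thm:ml}.

\begin{proof}[Proof of Theorem \ref{thm:two}]
Apply Theorem \ref{thm:ml} with $C_1=C_2=C$, $\Gamma_1=\Gamma_2=\ZZ L$, $B=0$, and $V$ the diagonal. Suppose that $P\in W(L^a)\cap W(L^b)$ with $a\neq b$. The pairs $(P,L^a)$ and $(P,L^b)$ are not isomorphic, since the degrees differ. As $(P,P)\in V$ and $V\neq C\times C$, part (1) gives $P\in F_1\cup F_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mm}]
Consider first a curve as in Definition \ref{def:special}. Some positive power $M$ of $L_{i_1}$ is isomorphic to a positive power of $\sigma_s^*L_{i_s}$ for every $s$. Each $P\in\WW(M)$ then gives a special point of this curve, and $\WW(M)$ is infinite by Lemma \ref{lem:weier}(3). Torsion points are dense in torsion cosets, so special points are dense in every special subvariety.

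Conversely, let $V$ have a dense set of special points. We use induction on $m$, the case $m=0$ being Raynaud's theorem \cite{Ray}. Let $V_B$ be the closed set of all $b\in B$ with $\prod_iC_i\times\{b\}\subset V$. Apply Theorem \ref{thm:ml}(1) with $\Gamma_i=\ZZ L_i$ and $\Delta=B_{\mathrm{tors}}$. It shows that each special point of $V$ lies in one of the closed sets
\[ \{P_i=Q\},\qquad \{P_j=\sigma(P_i)\},\qquad \prod_iC_i\times V_B, \]
where $Q\in F_i$, $i\neq j$, and $\sigma\colon C_i\to C_j$ is admissible. There are finitely many such sets, because the curves have finite automorphism groups. So $V$ is contained in one of them.

In the first case $Q\in\WW(L_i)$, since $V$ has a special point. We drop the factor $C_i$ and apply the inductive hypothesis. We may thus assume that no $P_i$ is constant on $V$.

In the second case we drop the factor $C_j$. The image of $V$ is special by induction, and the coordinate $P_i$ belongs to one of its curve factors. A composite of admissible isomorphisms is admissible, so adding the coordinate $P_j=\sigma(P_i)$ to that factor shows that $V$ is special.

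In the third case $V=\prod_iC_i\times V_B$. Then $V_B$ is a subvariety with a dense set of torsion points, and so it is a torsion coset.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:images}]
The set $\{f_1(P_1)=f_2(P_2)\}\subset C_1\times C_2$ is a finite union of curves that surject onto both factors. The intersection in the corollary is infinite if and only if one of these curves has infinitely many special points. By Theorem \ref{thm:mm}, this happens exactly when one of them is the graph of an admissible isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:indep}]
Let $\Gamma\subset\Pic(C)$ consist of the classes that have a positive multiple in $\ZZ L$. It has rank $1$, and it contains all torsion classes as well as a class $D$ of degree $1$ with $(\deg L)D=L$. Apply Theorem \ref{thm:ml} with $C_i=C$ and $\Gamma_i=\Gamma$, and put $F=\bigcup_iF_i$. Points in distinct orbits give non-isomorphic pairs.

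A non-trivial relation $\sum_ia_iP_i=aL$ has some $a_i\neq0$. Comparing degrees, we can write it as $\sum_ia_i(P_i-D)=0$. So $(P_i-D)_i$ lies in a translate by a torsion point of a proper abelian subvariety of $J^m$. This contradicts part (2) of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hankel}]
Let $S$ be the set in question, let $C$ be the curve $y^2=f(x)$, and let $L=x^*\mathcal O(1)$. For $n=g+s$, the sections of $L^n$ are the functions $u(x)+v(x)y$ with $\deg u\leq n$ and $\deg v<s$. They form a space of dimension $n+s+1$.

Let $P\in C$ lie over $x_0\in\CC$ with $f(x_0)\neq0$. Then $P\in W(L^n)$ if and only if, for some $v\neq0$ of degree less than $s$, the Taylor coefficients of $vy$ at $P$ vanish in degrees $n+1,\dots,n+s$. Up to the order of its columns, the matrix of this linear system is $(c_{g+2+i+j}(x_0))_{0\leq i,j<s}$. Hence $x^{-1}(S)\subset\WW(L)$.

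If $V\subset\mathbb A^m$ has a dense set of points from $S^m$, its closure in $(\mathbb P^1)^m$ is therefore the image of a subvariety of $C^m$ with a dense set of special points. That subvariety is special by Theorem \ref{thm:mm}. The hypothesis on $f$ implies that every automorphism of $C$ fixes $x$. So $V$ is defined by equations $x_i=x_j$ and by making some coordinates constant. The constants lie in $S$ because $V$ meets $S^m$.
\end{proof}

\section{Roots of polynomials with bounded coefficients}\label{sec:bounded}

We write $h$ for the absolute logarithmic Weil height. The following bound does not involve the degree of the polynomial of which $\alpha$ is a root. Jensen's formula is used in the same way by Beaucoup, Borwein, Boyd and Pinner \cite{BBBP} to locate the zeros of power series with bounded coefficients.

\begin{lem}\label{lem:jensen}
If $\alpha\in S_H$ has degree $d$ over $\mathbb Q$, then $d\,h(\alpha)\leq\log\bigl(H\sqrt{e(d+1)}\bigr)$.
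\end{lem}

\begin{proof}
Let $f\in\ZZ[x]$ be monic of degree $n$, with coefficients in $[-H,H]$ and $f(\alpha)=0$. Put $f^*(z)=z^nf(1/z)$, so that $f^*(0)=1$. For $0<\rho<1$, Jensen's formula, the concavity of the logarithm and Parseval's identity give
\[ \prod_{f(\beta)=0}\max\{1,\rho|\beta|\}=\exp\int_0^1\log|f^*(\rho e^{2\pi it})|\,dt\leq\frac{H}{\sqrt{1-\rho^2}}. \]
Every factor on the left is at least $1$, and also at least $\rho\max\{1,|\beta|\}$. Keeping only the $d$ conjugates of the algebraic integer $\alpha$, we see that the product is at least $\rho^de^{dh(\alpha)}$. Now take $\rho^2=d/(d+1)$ and use $(1+1/d)^d\leq e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $\varepsilon>0$. By Lemma \ref{lem:jensen}, the elements of $S_H$ of height at least $\varepsilon$ have bounded degree and bounded height. By Northcott's theorem, there are only finitely many of them.

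Let $V\subset\mathbb A^m$ have a dense set of points from $S_H^m$. Then $V$ is defined over $\bar{\mathbb Q}$, and its constant coordinates take values in $S_H$. After dropping these, we may assume that no coordinate is constant on $V$. Then $V\cap\mathbb G_m^m$ is dense in $V$. For every $\varepsilon>0$, it has a dense set of algebraic points whose coordinates all have height less than $\varepsilon$. By Zhang's theorem \cite{Zha}, a subvariety of $\mathbb G_m^m$ with this property is a torsion coset.
\end{proof}

\end{document}
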